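\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{os}[te]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\mathfrak{l}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Semi-Markov processes in disordered media]{Semi-Markov processes in disordered media, homogenization of the order and intermittent aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
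The equation $\partial_t^{\alpha(x)}q=Gq$ and its semi-Markov process are studied when the order is a stationary random field bounded away from zero. No independence, mixing or continuity is assumed, and $G$ may generate any Markov motion for which the medium seen from the particle is stationary. It is proved that on the time scale $t$ the variable order can be replaced by a constant, for all $t$ outside an exceptional set. The expected size of this set for the measure $dt/(t\log t)$ is bounded in terms of the accuracy and of the lower bound of the order alone. Consequently, in almost every realization of an ergodic medium, variable order diffusion converges to the fractional kinetics process of index $\operatorname{ess\,inf}\alpha$ along the complement of a set of finite measure. The exceptional set cannot be removed and the measure cannot be improved: there are mixing media in which, at the exceptional times, the whole mass aggregates near two points. A version for arbitrary deterministic media is also obtained.
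\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Equations which are non-local in time are the usual macroscopic description of transport hindered by traps (see Metzler and Klafter \cite{MK} and Meerschaert and Sikorskii \cite{MS}). The simplest one is
\begin{align}
\partial_t^a q=\tfrac12\Delta q,\qquad a\in(0,1),
\label{const}
\end{align}
where $\partial_t^a$ is the Caputo derivative. It governs the fractional kinetics process $B(L^a(t))$, a Brownian motion read at the inverse of an independent $a$-stable subordinator (Baeumer and Meerschaert \cite{BM}). A single exponent describes traps which are alike everywhere. Letting it depend on the position, as proposed by Chechkin, Gorenflo and Sokolov \cite{CGS}, leads to
\begin{align}
\partial_t^{\alpha(x)}q=Gq,
\label{var}
\end{align}
where $G$ generates a Markov process $M$. Savov and Toaldo \cite{ST} showed that \eqref{var} governs a semi-Markov process $X(t)=M(L(t))$, where $L$ is the inverse of a clock which is locally stable of index $\alpha(M)$. They also gave a rigorous form to the anomalous aggregation found by Fedotov \cite{Fed} and Fedotov and Falconer \cite{FF}. If $M$ is a Brownian motion on the line, $\alpha$ is close to its minimum only on a bounded set, and twice this minimum is smaller than the limits of $\alpha$ at $\pm\infty$, then $X$ spends almost all its time in that set. They treated some unbounded sets of minima too, and expected similar results for other Feller processes. Asymptotic formulas on an interval were later derived by Fedotov and Han \cite{FH} and Li and Han \cite{LH}. See Kian, Soccorsi and Yamamoto \cite{KSY} for the analytic theory and Bio\v{c}i\'c and Toaldo \cite{BT} for a recent survey.

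These asymptotic results concern a prescribed landscape with a distinguished deepest region. The purpose of the variable order, however, is to model a disordered medium, and such a medium is statistically the same at every place. The natural hypothesis is that $\alpha$ is a stationary ergodic random field. The natural question is then whether the particle aggregates or obeys an effective equation at large scales. The ergodic theorem does not answer it. On the time scale $t$ the clock is driven by the integral of $t^{-\alpha}$ along the path. Unless the infimum of $\alpha$ is attained on a set of positive density, this function is carried by rarer and rarer places as $t$ grows. One would need a rate in the ergodic theorem, and in general there is none (Krengel \cite{Kre}). In fact we shall see that homogenization in the usual sense is false.

In this paper we prove that it is nevertheless true at almost all times, and we identify the right meaning of ``almost all''. Measure sets of times by
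\begin{align}
\lm(\cT)=\int_{\cT\cap[e,\infty)}\frac{dt}{t\log t}.
\label{loglog}
\end{align}
The half-line has infinite measure, and a set of finite measure has logarithmic density zero. Let $M$ be a Brownian motion in $\R^d$, $d\ge1$, and let $\alpha$ be \emph{any} stationary ergodic field with values in $(0,1]$ and essential infimum $\alpha_*>0$. Then for almost every medium there are a function $\theta(t)\to\alpha_*$ and a set $\cT$ with $\lm(\cT)<\infty$ such that
\begin{align}
\big(t^{-\theta(t)/2}X(ts)\big)_{s\ge0}\ \Longrightarrow\ \big(B(L^{\alpha_*}(s))\big)_{s\geq 0}\qquad\text{as }t\to\infty,\ t\notin\cT.
\label{intromain}
\end{align}
The solutions of \eqref{var} converge accordingly to those of \eqref{const} with $a=\alpha_*$ (Theorem \ref{thm:pde}). Brownian motion plays no special role. Whenever the medium seen from the particle is stationary and ergodic, every quenched scaling limit of $M$ passes to $X$ in this way (Theorem \ref{thm:ergodic}). This covers stable processes, diffusions with random coefficients and walks on percolation clusters.

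These statements come from an estimate which is uniform over all media and all motions (Theorem \ref{thm:main}). It says that on the time scale $t$ the order may be replaced by the constant $\theta(t)$, up to an error $\eps$, except on a set of times $\cT_\eps$ with
\begin{align}
\bE\,\lm(\cT_\eps)\le C(\eps,\inf\alpha).
\end{align}
The uniformity yields a result with no randomness in the medium. For every measurable $\alpha$ bounded away from zero, variable order diffusion looks like constant order diffusion from most starting points and at most time scales (Theorem \ref{thm:det}).

The exceptional set is really present. For every $\psi(t)\to\infty$ we construct a mixing medium on the line, and a set $\cS$ with $\int_\cS\psi\,d\lm=\infty$, such that at the times in $\cS$ the whole mass of $X(t)$ sits near two points (Theorem \ref{thm:sharp}). The same construction shows that the hypothesis $\alpha_*>0$ cannot be dropped. Hence stationary disorder does allow macroscopic aggregation, but only intermittently, and \eqref{loglog} is the optimal gauge for how often.

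The closest earlier results are the fractional kinetics limits for walks among quenched traps: see Ben Arous and \v{C}ern\'y \cite{BC}, Fontes and Mathieu \cite{FM}, Ben Arous et al. \cite{BCCR} and \v{C}ern\'y and Wassmer \cite{CW}. All of them assume that the traps are independent. So does the theory of sums of random exponentials of Ben Arous, Bogachev and Molchanov \cite{BBM}, of which the clock is a dependent analogue. In periodic media, constant order equations were homogenized by Hu and Li \cite{HL}, and Franke \cite{Fra} showed that the smallest index prevails for stable-like processes. We know of no earlier limit theorem for \eqref{var} in a general stationary medium.

Our proof attaches to each piece of path an effective order, and shows that its mean decreases with the length of the piece. The decrease controls the distance from a constant order clock, and the total decrease is at most one. Telescoping a monotone quantity over scales is a familiar principle, used for instance by Hochman and Shmerkin \cite{HS} and in the quantitative differentiation of Cheeger \cite{Che}. Exceptional sets of a similar kind occur in Wiman--Valiron theory \cite{Hay}. The quantity used here, and the identity \eqref{identity} behind its monotonicity, appear to be new.

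\section{Construction of the process}
\label{sec:model}

\subsection{The medium and the motion}
\label{sec:medium}
Let $(\Omega,\mathcal F,\PP)$ be a probability space whose points $\omega$ are the media. Under a probability $P^\omega$, depending measurably on $\omega$, we are given two processes. The first is the motion $M$, a c\`adl\`ag process in $\R^d$. The second is the medium seen from the particle, a progressively measurable $\Omega$-valued process $\eta$ with $\eta_0=\omega$. We write $\bP=\int P^\omega\,\PP(d\omega)$, and $E^\omega$, $\EE$, $\bE$ for the corresponding expectations. The standing assumption is the following.
\begin{itemize}
\item[(S)] Under the laws $P^\omega$ the process $\eta$ is a time-homogeneous Markov process, and $\PP$ is invariant for it. The order is a measurable function $\alpha:\Omega\to[\ua,1]$, where $\ua>0$.
\end{itemize}
We put $\alpha_r=\alpha(\eta_r)$ and $\alpha_*=\operatorname{ess\,inf}_{\PP}\alpha$. The model is called \emph{ergodic} if the stationary process $\eta$ is ergodic under $\bP$. Here are the standard examples.
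\begin{enumerate}
\item Let $(\tau_x)_{x\in\R^d}$ be a measurable group of transformations preserving $\PP$, so that $\alpha(x)=\alpha(\tau_x\omega)$ is a stationary field. Let $M$ be a L\'evy process started at $0$ and independent of $\omega$, and let $\eta_r=\tau_{M_r}\omega$. The model is ergodic if the group is ergodic and $M_1$ has a positive density.
\item The motion may depend on the medium. One can take the diffusion generated by $\frac12\operatorname{div}(A(\tau_x\omega)\nabla)$, with $A$ smooth, symmetric and uniformly elliptic. One can also take the walk which crosses at rate one each edge of a supercritical percolation cluster containing the origin. If the coefficients and the order are jointly ergodic, these models are ergodic and $M$ satisfies a quenched invariance principle \cite{PV,Osa,BB,MP}.
\item Any Markov process with an invariant probability, in a deterministic landscape, is covered by taking $\eta=M$.
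\end{enumerate}

\subsection{The semi-Markov model}
The clock is the one of \cite[Section 2]{ST}, a Markov additive process in the sense of \c{C}inlar \cite{Cin}. Its construction does not require (S). Let $\nu_a(dy)=a\,y^{-1-a}dy/\Gamma(1-a)$ for $0<a<1$, and $\nu_1=0$. Given $(M,\eta)$, take a Poisson random measure on $(0,\infty)^2$ with intensity $dr\,\nu_{\alpha_r}(dy)$. Let $\sigma(s)$ be the sum of $y$ over its points $(r,y)$ with $r\le s$, plus the Lebesgue measure of $\{r\le s:\alpha_r=1\}$. Given $(M,\eta)$, the process $\sigma$ has independent increments and
\begin{align}
E^\omega\big[e^{-\lambda(\sigma(s)-\sigma(u))}\mid M,\eta\big]=\exp\Big(-\int_u^s\lambda^{\alpha_r}\,dr\Big).
\label{laplace}
\end{align}
It is strictly increasing and unbounded. We set
\begin{align*}
L(t)=\inf\{s:\sigma(s)>t\},\qquad X(t)=M(L(t)).
\end{align*}
When $\alpha\equiv a$ the clock is an independent $a$-stable subordinator $S^a$, with $S^1(s)=s$, and its inverse is denoted by $L^a$. Markov's inequality and \eqref{laplace} give, for $v>0$ and for any $s$ determined by $(M,\eta)$,
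\begin{align}
\begin{split}
P^\omega(\sigma(s)>v\mid M,\eta)&\le2\int_0^sv^{-\alpha_r}dr,\\
P^\omega(\sigma(s)\le v\mid M,\eta)&\le\exp\Big(1-\int_0^sv^{-\alpha_r}dr\Big).
\end{split}
\label{tails}
\end{align}

Fix the medium, start the particle at $x$, and let $q(t,x)$ be the expectation of $\phi(X(t))$, with $\phi$ bounded. By \eqref{laplace}, the value of $L$ at an independent exponential time of rate $\lambda$ is a killing time of rate $\lambda^{\alpha(M_r)}$. Hence the Laplace transform of $q$ is the Feynman--Kac solution of $\lambda^{\alpha}\widetilde q-\lambda^{\alpha-1}\phi=G\widetilde q$. We call $q$ the solution of \eqref{var} with datum $\phi$; see \cite[Section 3]{ST} for conditions under which it is a mild solution.

The distance between $\sigma$ and a clock of constant order $a$, on the time scale $t$, will be measured by
\begin{align}
\cE_K(t,a)=\sup_{s,\lambda\in[1/K,K]}\left|\log\left(\frac1{s\lambda^a}\int_0^{st^a}(\lambda/t)^{\alpha_r}\,dr\right)\right|,\qquad K\ge1.
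\label{error}
\end{align}
This compares the conditional Laplace exponent of $\sigma(st^a)/t$ with that of $S^a(s)$. It vanishes when $\alpha\equiv a$.

\section{The effective constant order equation}
\label{sec:effective}

For a bounded Borel set $I\subset[0,\infty)$ of Lebesgue measure $|I|>1$ let
\begin{align*}
F_I(\beta)=\log\int_Ie^{-\beta\alpha_r}\,dr,\qquad\beta\ge0.
\end{align*}
This function is convex, and
\begin{align}
F_I(0)=\log|I|,\qquad-1\le F_I'\le-\ua.
\label{slope}
\end{align}
Thus it has a unique zero $b_I$, which increases strictly when $I$ is enlarged by a set of positive measure. We define the \emph{effective order} of $I$ by
\begin{align*}
p_I=\frac{\log|I|}{b_I}\in[\ua,1].
\end{align*}
By \eqref{tails}, the clock advances by about $e^{b_I}$ during $I$. So $p_I$ is the constant order which would produce the same advance.

The first lemma is deterministic. It states that the effective order of an interval is at most the average of those of its parts, and that near equality forces the clock to be nearly stable.

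\begin{lem}
\label{lem:det}
Let $J$ be the union of $N\ge2$ consecutive intervals $I_1,\dots,I_N$ of the same length $n>1$, and put
\begin{align*}
D=b_J\Big(\frac1N\sum_{i=1}^Np_{I_i}-p_J\Big).
\end{align*}
Then $D\ge0$. Moreover, with $\rho=ND+\sqrt{2ND}$, the following hold.
\begin{enumerate}
\item[(i)] For every $i$ one has $b_J|p_{I_i}-p_J|\le\rho$ and $|F_{I_i}(b_J)+\log N|\le\rho$.
\item[(ii)] If $\rho\le1/6$, then for every non-empty union $U$ of some of the $I_i$ and every $\beta\in[0,b_J]$,
\begin{align*}
\big|F_U(\beta)-\log|U|+\beta p_J\big|\le2(1+b_J-\beta)\rho.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Write $b=b_J$, and use the index $i$ in place of $I_i$. Put
\begin{align*}
x_i=Ne^{F_i(b)},\qquad g_i(\beta)=F_i(\beta)-\log n+\beta p_i.
\end{align*}
Since $\sum_ie^{F_i(b)}=e^{F_J(b)}=1$, the numbers $x_i$ have average one. The function $g_i$ is convex and vanishes at $0$ and at $b_i<b$, so $g_i(b)\ge0$. From $bp_J=\log(Nn)$ we get
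\begin{align}
b(p_i-p_J)=g_i(b)-\log x_i.
\label{onepiece}
\end{align}
Let $h(x)=x-1-\log x\ge0$. Averaging \eqref{onepiece} gives
\begin{align}
D=\frac1N\sum_{i=1}^N\big(g_i(b)+h(x_i)\big).
\label{identity}
\end{align}
Hence $D\ge0$ and $g_i(b)+h(x_i)\le ND$ for each $i$.

We have $|\log x|\le h(x)+\sqrt{2h(x)}$ for all $x>0$. Indeed $h(x)\ge\frac12\log^2x$ for $x\ge1$, while for $x<1$ one has $|\log x|=h(x)+1-x$ and $h(x)\ge\frac12(1-x)^2$. Therefore
\begin{align*}
g_i(b)+|\log x_i|\le\rho,
\end{align*}
and (i) follows from \eqref{onepiece}.

Let now $\rho\le1/6$. By \eqref{slope} and (i), $b-b_i\ge-F_i(b)\ge\log N-\rho\ge1/2$. Convexity gives $0\le g_i\le g_i(b)$ on $[b_i,b]$, and
\begin{align*}
0\ge g_i(\beta)\ge-\frac{b_i-\beta}{b-b_i}\,g_i(b)\ge-2(b-\beta)\rho,\qquad0\le\beta\le b_i.
\end{align*}
Since also $\beta|p_i-p_J|\le\rho$, this proves (ii) for $U=I_i$. The general case follows because $e^{F_U}/|U|$ is an average of the functions $e^{F_i}/n$.
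\end{proof}

From now on $p_k$ and $b_k$, $k\ge1$, refer to the interval $[0,2^k]$. For $k,j\ge1$ we denote by $D_{k,j}$ the quantity $D$ of Lemma \ref{lem:det} for $J=[0,2^{k+j}]$, divided into $2^j$ intervals of length $2^k$.

\begin{lem}
\label{lem:sum}
Under {\rm(S)}, for every $j\ge1$,
\begin{align*}
\sum_{k\ge1}\frac{\bE D_{k,j}}{k+j}\le\frac j{\ua}.
\end{align*}
\end{lem}

\begin{proof}
By stationarity all the $p_{I_i}$ have mean $\bE p_k$. Since $D_{k,j}\ge0$ and $b_J\le(k+j)/\ua$,
\begin{align*}
\frac{\bE D_{k,j}}{k+j}\le\frac{\bE p_k-\bE p_{k+j}}{\ua}.
\end{align*}
The sum telescopes, and $0\le p_k\le1$.
\end{proof}

The effective order depends on the path. The next lemma shows that it is determined by the medium alone, up to an error much smaller than $1/k$ for most $k$. Put
\begin{align*}
\bar p_k(\omega)=E^\omega p_k,\qquad\beta_k(\omega)=\frac{k\log2}{\bar p_k(\omega)},\qquad C_0=3\,\ua^{-2}.
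\end{align*}

\begin{lem}
\label{lem:conc}
Assume {\rm(S)}.
\begin{enumerate}
\item[(i)] For every $\omega$ one has $k\log2\le\beta_k\le k/\ua$ and
\begin{align*}
0<\beta_{k+1}-\beta_k\le C_0(1+E^\omega D_{k,1}).
\end{align*}
\item[(ii)] For every $\delta>0$ there is a constant $C(\delta)$, depending only on $\delta$, such that
\begin{align*}
\bP\big(k|p_k-\bar p_k|>\delta\big)\le C(\delta)\,\bE D_{k,1}.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:det} to the two halves of $[0,2^{k+1}]$. Then $D=D_{k,1}$, $\rho=2D+2\sqrt D\le1+3D$, and $b_J\ge k\log2$.

(i) The bounds on $\beta_k$ are immediate. The sequence $p_k/k=(\log2)/b_k$ is strictly decreasing along every path, so $\beta_k$ is strictly increasing. By Lemma \ref{lem:det}(i), $(k\log2)|p_k-p_{k+1}|\le\rho$. Hence
\begin{align*}
\beta_{k+1}-\beta_k=\frac{\log2}{\bar p_{k+1}}+\frac{(k\log2)(\bar p_k-\bar p_{k+1})}{\bar p_k\,\bar p_{k+1}}\le\frac{2+3E^\omega D}{\ua^2}.
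\end{align*}

(ii) Let $p_k'$ be the effective order of $[2^k,2^{k+1}]$. Lemma \ref{lem:det}(i) gives $k|p_k'-p_k|\le6D+6\sqrt D$. The function $\chi(y)=\sqrt{1+y^2}-1$ is even and convex, and $\chi(y)\le\min(|y|,y^2/2)$. Treating $D\le1$ and $D>1$ separately, we obtain
\begin{align}
\chi\big(k(p_k'-p_k)\big)\le72D.
\label{huber}
\end{align}
For a bounded random variable $U$ and a constant $c$, convexity and Jensen's inequality give
\begin{align*}
E\chi\Big(\frac{U-EU}2\Big)\le\frac12E\chi(U-c)+\frac12\chi(c-EU)\le E\chi(U-c).
\end{align*}
Apply this conditionally on the past up to time $2^k$, with $U=kp_k'$ and $c=kp_k$. By the Markov property the left side equals $w_k(\eta_{2^k})$, where
\begin{align*}
w_k(\omega)=E^\omega\chi\big(k(p_k-\bar p_k(\omega))/2\big).
\end{align*}
The invariance of $\PP$ and \eqref{huber} now give $\EE w_k=\bE w_k(\eta_{2^k})\le72\,\bE D$. Markov's inequality proves (ii), with $C(\delta)=72/\chi(\delta/2)$.
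\end{proof}

We define the \emph{running order} of the medium $\omega$ by
\begin{align}
\theta(t)=\theta_\omega(t)=\bar p_k(\omega)\qquad\text{for }\beta_k(\omega)\le\log t<\beta_{k+1}(\omega),
\label{running}
\end{align}
and by $\theta(t)=\bar p_1$ for $\log t<\beta_1$. It takes values in $[\ua,1]$ and depends only on the law $P^\omega$. The following is the main estimate of the paper.

\begin{te}
\label{thm:main}
Assume {\rm(S)}. For all $K\ge1$ and $\eps>0$ there is a constant $C$, depending only on $K$, $\eps$ and $\ua$, such that
\begin{align}
\bE\,\lm\big\{t:\cE_K(t,\theta(t))>\eps\big\}=\int_e^\infty\bP\big(\cE_K(t,\theta(t))>\eps\big)\frac{dt}{t\log t}\le C.
\label{main}
\end{align}
\end{te}

\begin{proof}
Fix an integer $m=m(K,\eps,\ua)$ such that
\begin{align}
m\log2\ge2C_0+\log K+3,\qquad4K2^{-m}\le\eps.
\label{choicem}
\end{align}
For $k>m$ we apply Lemma \ref{lem:det} to $J=[0,2^{k+m}]$, divided into $N=4^m$ intervals of length $n=2^{k-m}$. Thus $D=D_{k-m,2m}$. For $0<\delta\le\ua^2/6$ consider the event
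\begin{align*}
\cG_k=\big\{\rho\le\delta,\quad k|p_k-\bar p_k|\le\delta,\quad E^\omega D_{k,1}\le1\big\}.
\end{align*}
We claim that if $\delta=\delta(K,\eps,\ua)$ is small enough, then on $\cG_k$
\begin{align}
\cE_K(t,\bar p_k)\le\eps\qquad\text{whenever }\beta_k\le\log t<\beta_{k+1}.
\label{claim}
\end{align}
In the proof of the claim, $C$ denotes constants which depend on $K,\eps,\ua$ but not on $k$ or $\delta$.

Work on $\cG_k$. Take $t$ as in \eqref{claim} and $s,\lambda\in[1/K,K]$, and put $\beta=\log(t/\lambda)$. We first locate $\beta$. The interval $[0,2^k]$ consists of $2^m$ of the pieces, so Lemma \ref{lem:det}(i) gives $|F_{[0,2^k]}(b_J)+m\log2|\le\delta$. By \eqref{slope},
\begin{align}
m\log2-1\le b_J-b_k\le(m\log2+1)/\ua.
\label{gap}
\end{align}
Moreover $|b_k-\beta_k|\le k|p_k-\bar p_k|/\ua^2\le1$, and $\beta_{k+1}-\beta_k\le2C_0$ by Lemma \ref{lem:conc}(i). Together with \eqref{choicem}, \eqref{gap} and $\beta_k\ge m\log2$, these bounds give
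\begin{align}
0\le\beta\le b_J,\qquad b_J-\beta\le C.
\label{window}
\end{align}

Next we compare the orders. Lemma \ref{lem:det}(ii) for $U=[0,2^k]$, at the point $b_k$, gives $b_k|p_k-p_J|\le C\delta$. Since $b_k\ge k\log2$ and $\beta\le b_J\le2k/\ua$, it follows that $\beta|p_J-\bar p_k|\le C\delta$. A second application of Lemma \ref{lem:det}(ii), now at the point $\beta$ and using \eqref{window}, yields
\begin{align}
\Big|\log\int_0^ue^{-\beta\alpha_r}dr-\log\big(ue^{-\beta\bar p_k}\big)\Big|\le C\delta
\label{flat}
\end{align}
for every multiple $u$ of $n$ in $(0,2^{k+m}]$.

Finally let $u=st^{\bar p_k}$, so that $ue^{-\beta\bar p_k}=s\lambda^{\bar p_k}$. We have
\begin{align*}
t^{\bar p_k}=2^ke^{\bar p_k(\log t-\beta_k)}\in[2^k,2^ke^{2C_0}],
\end{align*}
hence $2^k/K\le u\le2^{k+m}$. So $u$ lies between two consecutive multiples $u_\pm$ of $n$ in $(0,2^{k+m}]$, and $|\log(u_\pm/u)|\le2K2^{-m}\le\eps/2$. The integral in \eqref{flat} is monotone in $u$, and we obtain $\cE_K(t,\bar p_k)\le C\delta+\eps/2$. This proves the claim, and we fix $\delta$ accordingly.

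It remains to sum over $k$. The times with $\log t<\beta_{m+1}$ have measure at most $\log((m+1)/\ua)$. By Lemma \ref{lem:conc}(i),
\begin{align*}
\lm\{t:\beta_k\le\log t<\beta_{k+1}\}\le\frac{\beta_{k+1}-\beta_k}{\beta_k}\le\frac Ck\big(1+E^\omega D_{k,1}\big).
\end{align*}
By \eqref{claim}, the left side of \eqref{main} is therefore at most
\begin{align*}
C+C\sum_{k>m}\frac{\bP(\cG_k^c)+\bE D_{k,1}}k.
\end{align*}
Markov's inequality and Lemma \ref{lem:conc}(ii) give $\bP(\cG_k^c)\le C(\bE D_{k-m,2m}+\bE D_{k,1})$. Lemma \ref{lem:sum}, with $j=1$ and $j=2m$, completes the proof.
\end{proof}

\begin{os}
The proof used only the convexity of $F_I$, the relations \eqref{slope} and the additivity of $e^{F_I}$ in $I$. Theorem \ref{thm:main} therefore holds, with the same constant, for variable distributed orders. Here $\lambda^{\alpha(\omega)}$ is replaced by $\int\lambda^a\,\pi_\omega(da)$, where $\pi_\omega$ is a probability on $[\ua,1]$. It does not extend to arbitrary memory kernels. For the exponents $\tau(x)\lambda$ with independent heavy-tailed $\tau(x)$ on $\mathbb Z$, the scaling limit is a singular diffusion in a random medium \cite{FIN}.
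\end{os}

We now pass from the clock to the process. In the next statement (S) is not needed, and the motion and the order may change with $j$.

\begin{prop}
\label{prop:transfer}
Let $t_j,n_j,c_j>0$ and $a\in(0,1]$. Suppose that, for all rational $s,\lambda>0$,
\begin{align}
\int_0^{sn_j}(\lambda/t_j)^{\alpha_r}\,dr\longrightarrow s\lambda^a\qquad\text{in probability}.
\label{hyptransfer}
\end{align}
Suppose also that $Z_j=(M(n_j\,\cdot)-M_0)/c_j$ converges in law, in the Skorokhod $J_1$ topology, to a process $Z$ without fixed discontinuities. Then
\begin{align*}
\frac{X(t_j\,\cdot)-M_0}{c_j}\Longrightarrow Z\circ L^a,
\end{align*}
where $L^a$ is independent of $Z$. The convergence holds for the finite-dimensional distributions, and in the locally uniform topology if $Z$ is continuous.
\end{prop}

\begin{proof}
Let $S_j(s)=\sigma(n_js)/t_j$. Take rationals $0=s_0<\dots<s_l$ and $\lambda_1,\dots,\lambda_l>0$, and a bounded continuous functional $\Psi$. By \eqref{laplace} and \eqref{hyptransfer},
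\begin{align*}
E\Big[\Psi(Z_j)\,e^{-\sum_i\lambda_i(S_j(s_i)-S_j(s_{i-1}))}\Big]\longrightarrow E[\Psi(Z)]\,e^{-\sum_i(s_i-s_{i-1})\lambda_i^a}.
\end{align*}
Thus $Z_j$ and the values of $S_j$ at rational times converge jointly to those of an independent pair $(Z,S^a)$. By Skorokhod's representation we may assume that the convergence is almost sure. Since $S^a$ is strictly increasing and unbounded, the inverse $L_j$ of $S_j$ converges to $L^a$ locally uniformly. The rescaled process equals $Z_j\circ L_j$. For each fixed $s$, independence shows that $Z$ is almost surely continuous at $L^a(s)$. Both assertions follow.
\end{proof}

\begin{te}
\label{thm:ergodic}
Assume {\rm(S)} and that the model is ergodic. For $\PP$-almost every $\omega$ one has $\theta(t)\to\alpha_*$, and there is a set $\cT=\cT(\omega)$ with $\lm(\cT)<\infty$ for which the following hold as $t\to\infty$, $t\notin\cT$.
\begin{enumerate}
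\item[(i)] For every $K$, $\cE_K(t,\theta(t))\to0$ in $P^\omega$-probability.
\item[(ii)] Suppose that under $P^\omega$, as $n\to\infty$, the processes $(M(n\,\cdot)-M_0)/c(n)$ converge in law to a process $Z$ without fixed discontinuities. Then, under $P^\omega$ and in the sense of Proposition \ref{prop:transfer},
\begin{align*}
\frac{X(t\,\cdot)-M_0}{c(t^{\theta(t)})}\Longrightarrow Z\circ L^{\alpha_*}.
\end{align*}
\end{enumerate}
\end{te}

\begin{proof}
By Birkhoff's theorem, for every $\eps>0$ there is $c_\eps>0$ such that, $\bP$-almost surely, for all large $n$ and all $v\ge1$,
\begin{align}
c_\eps\,n\,v^{-\alpha_*-\eps}\le\int_0^nv^{-\alpha_r}dr\le n\,v^{-\alpha_*}.
\label{birkhoff}
\end{align}
Taking $n=2^k$ and $v=e^{b_k}$ shows that $p_k\to\alpha_*$ almost surely. By bounded convergence, $\bar p_k\to\alpha_*$ for almost every $\omega$, and so $\theta(t)\to\alpha_*$.

By Theorem \ref{thm:main} and Markov's inequality, for almost every $\omega$ all the sets
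\begin{align*}
\cT_j=\big\{t:P^\omega\big(\cE_j(t,\theta(t))>1/j\big)>1/j\big\},\qquad j\ge1,
\end{align*}
have finite measure. Choose $T_j$ with $\lm(\cT_j\cap[T_j,\infty))\le2^{-j}$, and let $\cT=\bigcup_j\cT_j\cap[T_j,\infty)$. This proves (i). Assertion (ii) follows from Proposition \ref{prop:transfer}, applied along an arbitrary sequence $t_j\to\infty$ outside $\cT$ with $n_j=t_j^{\theta(t_j)}$.
\end{proof}

Theorem \ref{thm:ergodic} describes the particle at large scales. At small scales it does concentrate where the order is nearly minimal, in both of the senses considered in \cite{ST}. This is more elementary and needs no exceptional set. Note that $\alpha_{L(t)}$ is the order at the position $X(t)$.

\begin{prop}
\label{prop:micro}
Assume {\rm(S)} and that the model is ergodic, and let $\eps>0$. For almost every $\omega$, as $t\to\infty$,
\begin{align*}
\frac1t\int_0^t1_{\{\alpha_{L(s)}>\alpha_*+\eps\}}\,ds\to0\quad P^\omega\text{-a.s.},\qquad P^\omega(\alpha_{L(t)}>\alpha_*+\eps)\to0.
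\end{align*}
\end{prop}

\begin{proof}
We may suppose that $\alpha_*<1$. The second inequality in \eqref{tails}, the bound \eqref{birkhoff} and the Borel--Cantelli lemma along $t=2^k$ give $L(t)\le t^{\alpha_*+o(1)}$ almost surely. Let $\sigma^\eps$ be the part of the clock accumulated while $\alpha_r>\alpha_*+\eps$, and put $\xi=(\alpha_*+\eps/2)/(\alpha_*+\eps)<1$. As in \eqref{tails},
\begin{align*}
P^\omega\big(\sigma^\eps(t^{\alpha_*+\eps/4})>t^\xi\big)\le2t^{-\eps/4},\qquad t\geq1.
\end{align*}
Using the Borel--Cantelli lemma again we get $\sigma^\eps(L(t))=O(t^\xi)$ almost surely. The integral in the statement is at most $\sigma^\eps(L(t))$, which proves the first limit.

For the second one, condition on $(M,\eta)$. Let $\kappa_t$ be the inverse of $n\mapsto\int_0^nt^{-\alpha_r}dr$. The process $S_t(s)=\sigma(\kappa_t(s))/t$ has independent increments, with Laplace exponent $\int_0^s\lambda^{\alpha_{\kappa_t(u)}}du$. By \eqref{birkhoff}, for every $\eps'>0$,
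\begin{align*}
\big|\{u\le s:\alpha_{\kappa_t(u)}>\alpha_*+\eps'\}\big|\le\kappa_t(s)\,t^{-\alpha_*-\eps'}\to0,
\end{align*}
so the exponent tends to $s\lambda^{\alpha_*}$. At $\lambda=1$ it equals $s$ exactly, which verifies Aldous' criterion \cite[Theorem VI.4.5]{JS}. Hence $S_t\Rightarrow S^{\alpha_*}$ in the $J_1$ topology. The limit almost surely jumps strictly across the level one \cite[Chapter III]{Ber}. So the jump of $\sigma$ at $L(t)$, divided by $t$, converges in law to a positive random variable. On the event $\{\alpha_{L(t)}>\alpha_*+\eps\}$ this jump is at most $\sigma^\eps(L(t))=o(t)$. The probability of the event thus tends to zero.
\end{proof}

\section{The variable order diffusion equation and intermittent aggregation}
\label{sec:diffusion}

In this section $M$ is a Brownian motion in $\R^d$, in which case we put $\gamma=2$, or an isotropic stable process of index $\gamma\in(0,2)$. Accordingly $G=\frac12\Delta$ or $G=-(-\Delta)^{\gamma/2}$. Stationary fields are understood as in the first example of Section \ref{sec:medium}.

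\subsection{Regular times}

\begin{te}
\label{thm:pde}
Let $\alpha$ be a stationary ergodic field with values in $(0,1]$ and $\alpha_*>0$. Put $R(t)=t^{\theta(t)/\gamma}$. For almost every medium, $R(t)=t^{\alpha_*/\gamma+o(1)}$, and there is a set $\cT$ with $\lm(\cT)<\infty$ such that the following hold as $t\to\infty$, $t\notin\cT$.
\begin{enumerate}
\item[(i)] Under $P^\omega$, $X(t\,\cdot)/R(t)\Rightarrow M\circ L^{\alpha_*}$, with $L^{\alpha_*}$ independent of $M$. The convergence is that of finite-dimensional distributions, and it is locally uniform if $\gamma=2$.
\item[(ii)] Let $\phi$ be bounded and continuous. Let $q_t$ be the solution of \eqref{var} with datum $\phi(\cdot/R(t))$, and let $\bar q$ be the solution of $\partial_s^{\alpha_*}\bar q=G\bar q$ with datum $\phi$. Then for every $s>0$
\begin{align*}
q_t(ts,R(t)x)\longrightarrow\bar q(s,x)
\end{align*}
at $x=0$ and in $L^1_{\rm loc}(\R^d,dx)$.
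\end{enumerate}
\end{te}

\begin{proof}
By self-similarity, (i) and the convergence at $x=0$ are contained in Theorem \ref{thm:ergodic}. Put $n=t^{\theta(t)}$. Theorem \ref{thm:ergodic}(i) also gives
\begin{align*}
\int_n^{n+sn}(\lambda/t)^{\alpha_r}dr\to s\lambda^{\alpha_*}\qquad\text{in $P^\omega$-probability}.
\end{align*}
The variable $M_n/R(t)$ has the law of $M_1$, which has a positive density. Apply the Markov property at time $n$. It shows that every sequence of times tending to infinity outside $\cT$ has a subsequence along which, for almost every $x$, condition \eqref{hyptransfer} holds for the particle started at $R(t)x$. For these $x$, Proposition \ref{prop:transfer} gives
\begin{align*}
q_t(ts,R(t)x)\to E\phi\big(x+M(L^{\alpha_*}(s))\big)=\bar q(s,x).
\end{align*}
Bounded convergence completes the proof.
\end{proof}

Since the constant in Theorem \ref{thm:main} does not depend on the medium, stationarity can be replaced by an average over the starting point. Let $M=B$ and let $\alpha:\R^d\to[\ua,1]$ be any Borel function. Define $\theta=\theta_x(t)$ by \eqref{running}, using the law of the particle started at $x$. Let $\mathsf d(x,t)$ be the Prokhorov distance, on $C([0,1];\R^d)$, between the law of $t^{-\theta/2}(X(t\,\cdot)-x)$ and that of the fractional kinetics process $B\circ L^{\theta}$ started at the origin.

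\begin{te}
\label{thm:det}
For every $\eps>0$ there is $C=C(\eps,\ua,d)$ such that, for every Borel function $\alpha:\R^d\to[\ua,1]$ and every $T$,
\begin{align*}
\limsup_{R\to\infty}\frac1{(2R)^d}\int_{[-R,R]^d}\lm\{t\le T:\mathsf d(x,t)>\eps\}\,dx\le C.
\end{align*}
For a stationary field, ergodic or not, one has $\EE\,\lm\{t:\mathsf d(0,t)>\eps\}\le C$.
\end{te}

Here the full interval $[e,T]$ has measure $\log\log T$, while $C$ does not depend on $T$.

\begin{proof}
There is an integer $j=j(\eps,\ua,d)$ such that, in every medium and for all $x$ and $t$,
\begin{align}
P^x\big(\cE_j(t,\theta_x(t))>1/j\big)\le1/j\quad\Longrightarrow\quad\mathsf d(x,t)\le\eps.
\label{compact}
\end{align}
Otherwise, choose a counterexample for each $j$ and pass to a subsequence along which the orders $\theta$ converge to some $a\in[\ua,1]$. By Proposition \ref{prop:transfer} the rescaled processes converge to $B\circ L^a$. So do the processes $B\circ L^\theta$, by the same proposition for constant orders. This is a contradiction. The statement on stationary fields now follows from \eqref{compact} and Theorem \ref{thm:main}.

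For the first statement take $\Omega=\R^d$ and $\eta=B$, and let $\PP$ be the uniform law on $[-R,R]^d$. For fixed $r$, the total variation distance between $\PP$ and the law of $\eta_r$ tends to zero as $R\to\infty$. In Section \ref{sec:effective} the proof of \eqref{main} used the invariance of $\PP$ only twice: for the means of the $p_{I_i}$ in Lemma \ref{lem:sum}, and for the mean of $w_k$ in Lemma \ref{lem:conc}. In both cases the function involved is bounded, for fixed $k$. Since $\beta_k\ge k\log2$, the times $t\le T$ involve only the finitely many indices $k\le\log_2T$. Hence \eqref{main}, restricted to $t\le T$, holds with an additional term which vanishes as $R\to\infty$. We conclude by \eqref{compact}.
\end{proof}

In general the running order depends on the realization of the medium, and we have no closed formula for it. Under any polynomial decay of correlations a second moment computation suffices. The scale is then that of the distributed order equation (see Kochubei \cite{Koc}) whose weight is the law of $\alpha(0)$.

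\begin{prop}
\label{prop:mixing}
In the setting of Theorem \ref{thm:pde}, suppose that for some $C,\mu>0$ and all $u,v,x$,
\begin{align*}
\big|\operatorname{Cov}\big(1_{\{\alpha(0)\le u\}},1_{\{\alpha(x)\le v\}}\big)\big|\le C(1+|x|)^{-\mu}.
\end{align*}
Then its conclusions hold with $\cT=\emptyset$ and $R(t)=\Phi(1/t)^{-1/\gamma}$, where $\Phi(\lambda)=\EE\lambda^{\alpha(0)}$.
\end{prop}

\begin{proof}
For $\lambda<1$ and $a\ge\alpha_*$ we have $\lambda^a=\log(1/\lambda)\int_{\alpha_*}^\infty1_{\{a\le u\}}\lambda^u\,du$. Therefore
\begin{align*}
|\operatorname{Cov}(\lambda^{\alpha(0)},\lambda^{\alpha(x)})|\le C\lambda^{2\alpha_*}(1+|x|)^{-\mu}.
\end{align*}
By scaling, $E(1+|M_r|)^{-\mu}\le C(1+r)^{-\mu'}$ for some $\mu'\in(0,1)$. The probability proportional to $t^{-a}\PP(\alpha(0)\in da)$ concentrates at $\alpha_*$ as $t\to\infty$. Hence $\Phi$ is regularly varying at zero with index $\alpha_*$.

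Put $n=1/\Phi(1/t)=t^{\alpha_*+o(1)}$. Under $\bP$, the integral $\int_0^{sn}(\lambda/t)^{\alpha_r}dr$ has mean $s\Phi(\lambda/t)/\Phi(1/t)\to s\lambda^{\alpha_*}$. Its variance is $O(n^{2-\mu'}t^{-2\alpha_*})=O(t^{-\mu'\alpha_*/2})$. So it converges almost surely along $t=e^{\sqrt j}$, for all rational $s,\lambda$. Monotonicity extends the convergence to all $t\to\infty$. This is all that was used in the proof of Theorem \ref{thm:pde}.
\end{proof}

\subsection{Exceptional times}

We finally show that Theorem \ref{thm:pde} is optimal, already for a Brownian motion on the line.

\begin{te}
\label{thm:sharp}
Let $d=1$ and $M=B$. Let $0\le\alpha_*<1$, and let $\psi$ be a positive Borel function with $\psi(t)\to\infty$. There are a stationary mixing field $\alpha$, with values in $(\alpha_*,1)$ and essential infimum $\alpha_*$, and disjoint deterministic intervals $[u_j,v_j]$ with $u_j\to\infty$, which have the following properties.
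\begin{enumerate}
\item[(i)] The set $\cS=\bigcup_j[u_j,v_j]$ satisfies $\int_\cS\psi\,d\lm=\infty$. If $\alpha_*=0$, then $\lm(\cS)=\infty$.
\item[(ii)] For almost every medium there are points $x_j^-<0<x_j^+$ such that
\begin{align*}
P^\omega\Big(\min_{\pm}\ \sup_{u_j\le t\le v_j}\Big|\frac{X(t)}{x_j^\pm}-1\Big|\le\frac1j\Big)\longrightarrow1\qquad\text{as }j\to\infty.
\end{align*}
\end{enumerate}
In particular, along any sequence of times tending to infinity in $\cS$, and for any normalization $R(t)$, every limit law of $X(t)/R(t)$ is supported on at most two points.
\end{te}

\begin{proof}
Fix a sequence $1>a_1>a_2>\cdots$ decreasing to $\alpha_*$, and put $\ell_j=\log(a_{j-1}/a_j)$ for $j\ge2$. Let $R_1=1$ and choose $R_j\ge j^4R_{j-1}$ inductively. Set
\begin{align*}
r_j=R_j/j^2,\qquad u_j=(j^3R_j^2)^{1/a_{j-1}},\qquad v_j=(j^{-10}R_j^2)^{1/a_j}.
\end{align*}
As $R_j\to\infty$ with $j$ fixed, $\log(\log v_j/\log u_j)\to\ell_j$. So we can take $R_j$ so large that
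\begin{align*}
\lm([u_j,v_j])\ge\ell_j/2,\qquad\psi\ge1/\ell_j\ \text{ on }[u_j,\infty).
\end{align*}
The intervals are disjoint because $u_{j+1}>v_j$. Since $\sum_j\ell_j=\infty$ when $\alpha_*=0$, property (i) holds.

Let $\Pi_j$, $j\ge2$, be independent Poisson processes on $\R$ with intensities $1/R_j$, and put $A_j=\Pi_j+[-r_j,r_j]$. Define
\begin{align*}
\alpha(x)=\min\{a_j:x\in A_j\},
\end{align*}
with $\alpha(x)=a_1$ if $x$ belongs to no $A_j$. We have $\PP(A_j\cap[-r_j,r_j]\ne\emptyset)\le4/j^2$. So almost surely each bounded interval meets finitely many $A_j$, and $\alpha$ is a step function. It is a factor of independent Poisson processes, hence stationary and mixing. Its essential infimum is $\alpha_*$ because $\PP(0\in A_j)>0$ for all $j$.

Let $x_j^-$ and $x_j^+$ be the points of $A_j$ nearest to the origin on the left and on the right. The probability that $\Pi_j$ misses $[0,jR_j]$ is $e^{-j}$. By the Borel--Cantelli lemma, almost surely,
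\begin{align}
r_j<|x_j^\pm|\le jR_j\qquad\text{for all large }j.
\label{location}
\end{align}
Fix such a medium and a large $j$. For $i>j$ we have $r_i\ge jR_j$, so by \eqref{location} no $A_i$ with $i\ge j$ meets $(x_j^-,x_j^+)$. Therefore
\begin{align}
\alpha\ge a_{j-1}\ \text{ on }(x_j^-,x_j^+),\qquad\alpha\le a_j\ \text{ on }[x_j^--r_j,x_j^-]\cup[x_j^+,x_j^++r_j].
\label{landscape}
\end{align}

Let $\zeta$ be the exit time of $B$ from $(x_j^-,x_j^+)$. Its mean is $|x_j^-|x_j^+\le j^2R_j^2$. By \eqref{tails} and \eqref{landscape},
\begin{align}
P^\omega(\sigma(\zeta)>u_j)\le2j^2R_j^2\,u_j^{-a_{j-1}}=2/j.
\label{arrive}
\end{align}
Put $h=r_j^2/j^4=R_j^2/j^8$. By the strong Markov property and scaling, the following event has probability tending to one: during $[\zeta,\zeta+h]$ the path stays within $r_j/j$ of $B_\zeta$, and it spends a time at least $h/j$ outside $(x_j^-,x_j^+)$. On this event \eqref{landscape} gives
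\begin{align*}
\int_0^{\zeta+h}v_j^{-\alpha_r}dr\ge\frac hj\,v_j^{-a_j}=j.
\end{align*}
By \eqref{tails}, $P^\omega(\sigma(\zeta+h)\le v_j)\to0$. Together with \eqref{arrive}, this shows that with probability tending to one
\begin{align*}
\zeta\le L(t)\le\zeta+h\quad\text{and}\quad|X(t)-B_\zeta|\le r_j/j\le|B_\zeta|/j\qquad\text{for all }t\in[u_j,v_j].
\end{align*}
Since $B_\zeta\in\{x_j^-,x_j^+\}$, this proves (ii). The last assertion follows, because a weak limit of laws supported on two points is supported on at most two points.
\end{proof}

\begin{os}
The law of $B(L^{\alpha_*}(1))$ has no atoms. Hence, for $\alpha_*>0$, the set $\cT$ of Theorem \ref{thm:pde} must contain all but a bounded part of $\cS$, whatever normalization is used. So that theorem fails if $\lm$ is replaced by $\psi\,d\lm$ for any $\psi\to\infty$. For $\alpha_*=0$ no exceptional set of finite measure can give a limit without atoms. Letting $\alpha$ depend on the first coordinate only gives ergodic examples with the same conclusions in every dimension.
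\end{os}

\end{document}
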